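\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hd}{{H^{-1}}}
\newcommand{\Hs}{{H^1_0}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
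\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the well-posedness of SVI solutions to
singular-degenerate stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Neu\ss's theorem that
singular-degenerate stochastic porous media equations with multiplicative
Lipschitz noise have unique SVI solutions, depending continuously on the
initial value. Linear and superlinear potentials are treated together, under
the original assumptions. The energy is analysed through its convex dual, and
the only approximating equation is a Lipschitz equation in $\Hd$. Boundary
charts, vanishing viscosity and Galerkin schemes are not needed.
\end{abstract}

\section{Introduction}

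Let $\cO\subset\R^d$ be a smooth bounded domain. This article is concerned
with the inclusion
\begin{equation}\label{spde}
  \d X_t\in\Delta\phi(X_t)\,\d t+B(t,X_t)\,\d W_t,\qquad X_0=x_0\in\Hd,
\end{equation}
under homogeneous Dirichlet conditions. Here $W$ is a cylindrical Wiener
process, $B$ is Lipschitz continuous in $\Hd$, and $\phi=\partial\psi$ for an
even convex potential $\psi$ whose growth lies between linear and quadratic.
Two examples to keep in mind are
\begin{equation}\label{examples}
  \psi_1(r)=(\abs{r}-1)^+\qquad\text{and}\qquad
  \psi_2(r)=\tfrac12(r^2-1)^+ .
\end{equation}
Neu\ss\ \cite[Theorem 2.6]{Neuss} proved that \eqref{spde} is well-posed in
the sense of stochastic variational inequalities (SVI). These describe
\eqref{spde} as the randomly perturbed gradient flow in $\Hd$ of an energy
$\vphi$ that extends $u\mapsto\int\psi(u)\,\d x$. If $\psi$ grows linearly,
singular measures can have finite energy, and this is the main source of
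difficulty.

Our contribution is a simpler proof of this theorem. It has three steps.
First, we write $\vphi$ as a supremum of affine functions indexed by $\Hs$.
This shows that $\vphi$ is lower-semicontinuous and, by Jensen's inequality,
that it does not increase under $(1-\eps\Delta)^{-1}$. Second, we deduce that
the proximal map $J_\lambda$ of $\vphi$, taken in $\Hd$, satisfies
\begin{equation}\label{intro-angle}
  \ip{y-J_\lambda y}{y}_{L^2}\geq\norm{y-J_\lambda y}_{L^2}^2
  \qquad\text{for }y\in L^2 .
\end{equation}
Third, we solve the Lipschitz equation
$\d Y_t=-\lambda^{-1}(Y_t-J_\lambda Y_t)\,\d t+B(t,Y_t)\,\d W_t$.
The key observation is that, by \eqref{intro-angle}, the dissipation term in
It\^o's formula for $\norm{Y}_{L^2}^2$ bounds the error made in treating the
drift as an element of $-\partial\vphi(Y)$. This error is of order
$\sqrt\lambda$. The resulting approximate subgradient inequality
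\eqref{approx-subgrad} yields the convergence of the approximations, the
variational inequality for the limit, and uniqueness.

The rest of the introduction discusses earlier work and the physical
background, and fixes notation. The theorem is stated in
Section~\ref{sec:main}. Section~\ref{sec:energy} contains the first two steps
and Section~\ref{sec:proof} the third. Some elementary facts about $\psi$ are
collected in Appendix~\ref{app}.

\subsection{Mathematical literature}

SVI solutions of singular diffusion equations were studied in
\cite{BDR-SVI,BR}. Gess and R\"ockner \cite{GR} developed the method for fast
diffusion equations, including the case $\psi(r)=\abs r$, and the proof in
\cite{Neuss} follows their scheme. One regularises $\phi$, adds viscosity,
solves the resulting equation by the variational theory, and obtains estimates
from a Galerkin approximation. For uniqueness, measures of finite energy have
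to be approximated by functions, which is achieved in \cite{Neuss} by boundary
charts, a partition of unity, shifts and mollification. Gess, R\"ockner and Wu
\cite{GRW} later treated general measure spaces, with the semigroup as a
mollifier. They retain the viscous approximation and assume that the potential
is superlinear, which excludes $\psi_1$. These are the closest proofs known to
us. As in all of them, we obtain uniqueness by using the approximate solutions
as test processes.

The individual tools used below are not new. The duality formula of
Proposition~\ref{prop:dual} is essentially due to Brezis \cite{Brezis72}; see
also \cite{Rock,DT}. We prove it directly. The passage from resolvent
monotonicity of a convex function to an inequality such as
\eqref{intro-angle} is an idea of Brezis \cite[Chapter IV]{Brezis73}, and
related properties are central to \cite{BR,GT14}. Jensen's inequality for the
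Green function is used in \cite{BDR-strong}. The Yosida approximation in
$\Hd$, together with $L^p$ bounds for its solutions, appears in
\cite{BDR-nonneg}. Finally, Gess and T\"olle \cite[Section 2]{GT16} use the
Moreau--Yosida approximation of a general energy to construct SVI solutions as
weak limits. That argument gives neither continuous paths nor uniqueness. What
we add is the error bound described above, which makes this single
approximation sufficient for the whole theorem.

\subsection{Self-organised criticality}

In a sandpile model such as that of Bak, Tang and Wiesenfeld \cite{BTW}, mass
is redistributed only at sites where a threshold is exceeded. The potentials
in \eqref{examples} encode this rule: there is no diffusion while
$\abs{X}<1$, and the flux jumps at $\abs X=1$. The potential $\psi_1$
corresponds to the model of \cite{BTW}, and $\psi_2$ to Zhang's variant. See
\cite{Neuss,BGN} for the modelling, which plays no role in the proofs.

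\subsection{General notation}

Function spaces are taken over $\cO$, and the subscript $c$ indicates compact
support in $\cO$. We norm $\Hs$ by $\norm{\nabla\cdot}_{L^2}$ and write
$\ip{u}{v}$ for the pairing of $u\in\Hd$ with $v\in\Hs$, so that
$\ip{u}{w}_\Hd=\ip{u}{(-\Delta)^{-1}w}$. The space of finite signed Radon
measures is denoted by $\cM$. Functions, measures and elements of $\Hd$ are
identified when they agree as distributions, which defines $L^p\cap\Hd$ and
$\cM\cap\Hd$. We write $L_2(U,E)$ for the Hilbert--Schmidt operators from $U$
to $E$. The constant $C$ may change from line to line.

Extended by $+\infty$, the $L^2$ norm is lower-semicontinuous on $\Hd$. The
Dirichlet eigenfunctions form an orthogonal basis of both $L^2$ and $\Hd$.
Hence, for maps with values in $L^2$ or $L_2(U,L^2)$, measurability can be
checked in $\Hd$ or $L_2(U,\Hd)$, respectively.

For $\eps>0$ let $R_\eps=(1-\eps\Delta)^{-1}:\Hd\to\Hs$. On each of $\Hd$ and
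$L^2$, the operators $R_\eps$ are contractions and converge strongly to the
identity as $\eps\to0$. They satisfy $\ip{R_\eps u}{v}=\ip{u}{R_\eps v}$ for
$u\in\Hd$ and $v\in\Hs$. On $L^2$ they are given by a symmetric Green function
$k_\eps$, and by the maximum principle $k_\eps\geq0$ and
$\int_\cO k_\eps(x,y)\,\d y\leq1$.

From stochastic analysis we need It\^o's formula for the squared norm of a
separable Hilbert space $E$ (\cite[Theorem 4.2.5]{PR} with all three spaces
equal to $E$). Let $D_t=D_0+\int_0^tF_r\,\d r+\int_0^t\sigma_r\,\d W_r$, where
$D_0\in L^2(\Om,\cF_0;E)$, and $F$ and $\sigma$ are progressively measurable
and square integrable on $[0,T]\times\Om$, with values in $E$ and $L_2(U,E)$.
Then $D\in L^2(\Om;\cC([0,T];E))$ and
\begin{equation}\label{ito}
  \norm{D_t}_E^2=\norm{D_0}_E^2+\int_0^t\Big(2\ip{F_r}{D_r}_E
  +\norm{\sigma_r}_{L_2(U,E)}^2\Big)\d r+M_t .
\end{equation}
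Here $M$ is a martingale starting at $0$. By the Burkholder--Davis--Gundy and
Young inequalities,
\begin{equation}\label{bdg}
  \E\sup_{r\leq t}\abs{M_r}\leq\frac12\,\E\sup_{r\leq t}\norm{D_r}_E^2
  +C\,\E\int_0^t\norm{\sigma_r}_{L_2(U,E)}^2\d r .
\end{equation}

\section{Assumptions and main result}\label{sec:main}

The hypotheses and definitions in this section are those of \cite{Neuss}.
Fix $T>0$.

\begin{Ass}\label{ass}
The following conditions are in force from now on.
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*)]
\item $W$ is a cylindrical Wiener process in a separable Hilbert space $U$,
  with respect to a normal filtration $(\cF_t)_{t\geq0}$ on $(\Om,\cF,\P)$.
\item\label{A2} $B:[0,T]\times\Hd\times\Om\to L_2(U,\Hd)$ is progressively
  measurable, and there is $C_B>0$ such that, for all $(t,\omega)$,
  \begin{align*}
    \norm{B(t,v)-B(t,w)}_{L_2(U,\Hd)}^2&\leq C_B\norm{v-w}_\Hd^2
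      &&\text{for }v,w\in\Hd,\\
    \norm{B(t,v)}_{L_2(U,L^2)}^2&\leq C_B(1+\norm{v}_{L^2}^2)
      &&\text{for }v\in L^2,\\
    \norm{B(t,0)}_{L_2(U,\Hd)}^2&\leq C_B .
  \end{align*}
\item $\psi:\R\to[0,\infty)$ is convex (hence continuous) and even, with
  $\psi(0)=0$.
\item\label{A4} $\phi=\partial\psi$ satisfies
  $\inf\{\abs\eta^2:\eta\in\phi(r)\}\leq C(1+\abs r^2)$ for $r\in\R$.
\end{enumerate}
In addition, one of the following two conditions holds.
\begin{enumerate}[label=\textbf{(A\arabic*)},ref=(A\arabic*),start=5]
\item\label{A5} (Superlinear case.) $\psi(r)/\abs r\to\infty$ as
  $\abs r\to\infty$, and there is $m\in(0,1]$ such that $\psi(v)\in L^1$ is
  equivalent to $v\in L^{m+1}$.
\item[\textbf{(A5')}] (Sublinear case.) $\psi(r)\leq C(1+\abs r)$ for
  $r\in\R$, and $\psi(y)>0$ for some $y>0$.
\end{enumerate}
\end{Ass}

Let $\psi^*(s)=\sup_{r\in\R}(rs-\psi(r))$. In the sublinear case, Demengel and
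Temam \cite[Theorem 1.1]{DT} associate with $\mu\in\cM$ the positive measure
$\psi(\mu)\in\cM$ determined by
\begin{equation}\label{psimu}
  \int_\cO\eta\,\psi(\mu)=\sup\Big\{\int_\cO\eta v\,\d\mu
  -\int_\cO\eta\,\psi^*(v)\,\d x:\ v\in\cC^0_c,\ \psi^*(v)\in L^1\Big\}
\end{equation}
for $0\leq\eta\in\cC^0_c$. We use nothing about $\psi(\mu)$ beyond this
definition.

\begin{Def}\label{def:energy}
The energy $\vphi:\Hd\to[0,\infty]$ is given by
\begin{enumerate}[label=(\roman*)]
\item $\vphi(u)=\int_\cO\psi(u)\,\d x$ for $u\in L^{m+1}\cap\Hd$ in the
  superlinear case,
\item $\vphi(u)=\norm{\psi(u)}_{TV}$ for $u\in\cM\cap\Hd$ in the sublinear
  case,
\end{enumerate}
and by $\vphi(u)=+\infty$ for all other $u$.
\end{Def}

\begin{Def}[SVI solution]\label{def:svi}
A \emph{test pair} $(Z,G)$ consists of an adapted process
$Z\in L^2(\Om;\cC([0,T];\Hd))\cap L^2([0,T]\times\Om;L^2)$ and a progressively
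measurable process $G\in L^2([0,T]\times\Om;\Hd)$ such that
\[
  Z_t=Z_0+\int_0^tG_r\,\d r+\int_0^tB(r,Z_r)\,\d W_r,\qquad t\in[0,T].
\]
An adapted process $X\in L^2(\Om;\cC([0,T];\Hd))$ is an \emph{SVI solution} of
\eqref{spde} with initial value $x_0\in L^2(\Om,\cF_0;\Hd)$ if
\begin{enumerate}[label=(\roman*)]
\item $\vphi(X)\in L^1([0,T]\times\Om)$, and
\item there is $C_X>0$ such that, for all test pairs $(Z,G)$ and all
  $t\in[0,T]$,
  \begin{equation}\label{svi}
  \begin{split}
    \E\norm{X_t-Z_t}_\Hd^2+2\,\E\int_0^t\vphi(X_r)\,\d r
    \leq{}&\E\norm{x_0-Z_0}_\Hd^2+2\,\E\int_0^t\vphi(Z_r)\,\d r\\
    &-2\,\E\int_0^t\ip{G_r}{X_r-Z_r}_\Hd\d r
    +C_X\,\E\int_0^t\norm{X_r-Z_r}_\Hd^2\d r .
  \end{split}
  \end{equation}
\end{enumerate}
\end{Def}

As in the uniqueness proof of \cite{Neuss}, the constant in \eqref{svi} is
independent of the test pair.

\begin{thm}[Neu\ss]\label{thm:main}
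Under Assumptions~\ref{ass}, equation \eqref{spde} has exactly one SVI
solution for each $x_0\in L^2(\Om,\cF_0;\Hd)$. The SVI solutions $X$ and $Y$
with initial values $x_0,y_0\in L^2(\Om,\cF_0;\Hd)$ satisfy
\begin{equation}\label{stability}
  \sup_{t\in[0,T]}\E\norm{X_t-Y_t}_\Hd^2\leq e^{C_BT}\,\E\norm{x_0-y_0}_\Hd^2 .
\end{equation}
\end{thm}

\section{Properties of the energy functional}\label{sec:energy}

We study $\vphi$ through the functional
\[
  I(v)=\int_\cO\psi^*(v)\,\d x\in[0,\infty],\qquad v\in L^2 .
\]
By Lemma~\ref{lem:scalar}(i), we have $I(w)\leq I(v)$ whenever
$\abs w\leq\abs v$. Averaging does not increase $I$ either.

\begin{lem}\label{lem:jensen}
Let $k\geq0$ be a symmetric measurable kernel on $\cO\times\cO$ with
$\int_\cO k(x,y)\,\d y\leq1$, and let $Kv(x)=\int_\cO k(x,y)v(y)\,\d y$. Then
$I(Kv)\leq I(v)$ for $v\in L^2$.
\end{lem}

\begin{proof}
Since $\psi\geq0$, for almost every $x$ and all $r\in\R$ we have
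\[
  rKv(x)-\psi(r)\leq\int_\cO k(x,y)\big(rv(y)-\psi(r)\big)\,\d y
  \leq\int_\cO k(x,y)\,\psi^*(v(y))\,\d y .
\]
Take the supremum over $r$, integrate in $x$, and use the symmetry of $k$.
\end{proof}

The next lemma allows us to move between different classes of test functions.
It replaces the construction near the boundary in \cite{Neuss}.

\begin{lem}\label{lem:density}
Let the space $E$ and the linear form $\ell$ on $E$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item $E=\cC^0_c$ and $\ell(v)=\int v\,\d\mu$ with $\mu\in\cM$;
\item $E=L^\infty$ and $\ell(v)=\int vh\,\d x$ with $h\in L^1$;
\item $E=\Hs$ and $\ell(v)=\ip{u}{v}$ with $u\in\Hd$.
\end{enumerate}
Then $\ell-I$ has the same supremum over $E$ as over $\cC_c^\infty$.
\end{lem}

\begin{proof}
Let $\rho_\delta$ be a standard even mollifier. If $v\in E$ has compact
support, then $\rho_\delta*v\in\cC_c^\infty$ for small $\delta$, and
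$I(\rho_\delta*v)\leq I(v)$ by Lemma~\ref{lem:jensen}. Moreover
$\ell(\rho_\delta*v)\to\ell(v)$, because $\rho_\delta*v\to v$ uniformly in
case (a), boundedly almost everywhere in case (b), and in $\Hs$ in case (c).

It therefore suffices to find, for any $v\in E$, compactly supported
$v_n\in E$ with $\abs{v_n}\leq\abs v$ and $\ell(v_n)\to\ell(v)$. In case (a),
take $v_n=v$. In case (b), multiply $v$ by the indicators of an increasing
sequence of compact sets exhausting $\cO$. In case (c), choose
$w_n\in\cC_c^\infty$ with $w_n\to v$ in $\Hs$, and set
\[
  v_n=\max\{-\abs v,\min\{w_n,\abs v\}\}.
\]
Then $v_n\in\Hs$ vanishes wherever $w_n$ does, and $\abs{v_n}\leq\abs v$.
Since $\abs{v_n-v}\leq\abs{w_n-v}$ and
$\abs{\nabla v_n}\leq\abs{\nabla w_n}+\abs{\nabla v}$, the sequence $(v_n)$
converges to $v$ in $L^2$ and is bounded in $\Hs$. Hence it converges to $v$
weakly in $\Hs$.
\end{proof}

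\begin{prop}\label{prop:dual}
In both cases of Definition~\ref{def:energy},
\begin{equation}\label{dual}
  \vphi(u)=\sup_{v\in\Hs}\big\{\ip{u}{v}-I(v)\big\}
  \qquad\text{for all }u\in\Hd .
\end{equation}
In particular, $\vphi$ is convex and lower-semicontinuous. Moreover,
$\vphi(u)=\int_\cO\psi(u)\,\d x$ for $u\in L^2$.
\end{prop}

\begin{proof}
Call the right-hand side of \eqref{dual} $\Phi(u)$. By
Lemma~\ref{lem:density}(c), the supremum may be taken over $\cC_c^\infty$.

\textit{Step 1: $\Phi(u)=\int\psi(u)\,\d x$ for $u\in L^1\cap\Hd$.}
By Lemma~\ref{lem:density}(b), $\Phi(u)$ is the supremum of
$\int(uv-\psi^*(v))\,\d x$ over $v\in L^\infty$. The integrand is at most
$\psi(u)$. For $v=\phi^0(u)\mathbf 1_{\{\abs u\leq n\}}$, with $\phi^0$ as in
Lemma~\ref{lem:scalar}(ii), it equals $\psi(u)\mathbf 1_{\{\abs u\leq n\}}$.
Now let $n\to\infty$.

\textit{Step 2: If $\Phi(u)<\infty$, then $u\in\cM$.}
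By Lemma~\ref{lem:scalar}(iii), there is $a>0$ with $\psi^*(a)<\infty$. If
$V\subseteq\cO$ is open and $v\in\cC_c^\infty(V)$ satisfies $\abs v\leq1$,
then $a\ip{u}{v}\leq\Phi(u)+I(av)\leq\Phi(u)+\psi^*(a)\abs V$. For $V=\cO$,
the Riesz--Markov theorem shows that $u\in\cM$. Taking the supremum over $v$,
we also see that the variation measure of $u$ satisfies
\begin{equation}\label{variation}
  a\abs u(V)\leq\Phi(u)+\psi^*(a)\abs V .
\end{equation}

\textit{Step 3: The superlinear case.}
By Step 1, $\Phi=\vphi$ on $L^{m+1}\cap\Hd$. It remains to show that
$\Phi(u)<\infty$ implies $u\in L^{m+1}$. In this case \eqref{variation} holds
for every $a>0$, by Lemma~\ref{lem:scalar}(iii). Covering a Lebesgue null set
$N$ by open sets of small measure gives $\abs u(N)\leq\Phi(u)/a$, and so
$\abs u(N)=0$. Thus $u\in L^1$. By Step 1 we have $\psi(u)\in L^1$, and
\ref{A5} gives $u\in L^{m+1}$.

\textit{Step 4: The sublinear case.}
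By Step 2, $\Phi$ and $\vphi$ are both infinite outside $\cM\cap\Hd$. Let
$u\in\cM\cap\Hd$. Then $\vphi(u)$ is the supremum of
$\int\eta v\,\d u-\int\eta\psi^*(v)\,\d x$ over all $v$ as in \eqref{psimu}
and all $\eta\in\cC^0_c$ with $0\leq\eta\leq1$. By Lemma~\ref{lem:scalar}(i),
this expression is at most $\int\eta v\,\d u-I(\eta v)$. If $\eta=1$ on the
support of $v$, it equals $\int v\,\d u-I(v)$. Hence
$\vphi(u)=\sup_{v\in\cC_c^0}\{\int v\,\d u-I(v)\}$, which is $\Phi(u)$ by
Lemma~\ref{lem:density}(a).

This proves \eqref{dual}, and the formula on $L^2$ follows from Step 1.
\end{proof}

\begin{cor}\label{cor:resolvent}
For all $u\in\Hd$ and $\eps>0$ we have $\vphi(R_\eps u)\leq\vphi(u)$.
\end{cor}

\begin{proof}
For $v\in\Hs$, Lemma~\ref{lem:jensen} and \eqref{dual} give
$\ip{R_\eps u}{v}-I(v)\leq\ip{u}{R_\eps v}-I(R_\eps v)\leq\vphi(u)$.
Take the supremum over $v$.
\end{proof}

\begin{Rem}
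We have $R_\eps u\in\Hs$ and $R_\eps u\to u$ in $\Hd$, so
$\vphi(R_\eps u)\to\vphi(u)$ by Corollary~\ref{cor:resolvent} and
lower-semicontinuity. This recovers the second main result of
\cite{Neuss}, Theorem 3.8 there, with strong instead of weak convergence.
\end{Rem}

Since $\vphi$ is convex and lower-semicontinuous with $\vphi(0)=0$, we may
define, for $\lambda>0$ and $y\in\Hd$,
\[
  J_\lambda y=\operatorname*{arg\,min}_{p\in\Hd}
  \Big\{\vphi(p)+\frac1{2\lambda}\norm{p-y}_\Hd^2\Big\},\qquad
  A_\lambda y=\frac{y-J_\lambda y}{\lambda}.
\]
It is standard \cite[Section 12.4]{BC} that the minimiser exists and is
unique, that $J_\lambda$ is $1$-Lipschitz on $\Hd$, and that
\begin{equation}\label{subgrad}
  \vphi(J_\lambda y)+\ip{A_\lambda y}{u-J_\lambda y}_\Hd\leq\vphi(u)
  \qquad\text{for all }u\in\Hd .
\end{equation}
The following proposition describes the behaviour of these maps on $L^2$.

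\begin{prop}\label{prop:prox}
Let $y\in L^2$ and $\lambda>0$. Then $J_\lambda y\in L^2$,
\begin{equation}\label{angle}
  \norm{J_\lambda y}_{L^2}\leq\norm y_{L^2}\qquad\text{and}\qquad
  \ip{A_\lambda y}{y}_{L^2}\geq\frac1\lambda\norm{y-J_\lambda y}_{L^2}^2 .
\end{equation}
Furthermore, with a constant $C_\psi$ depending only on $\psi$ and $\cO$,
\begin{equation}\label{defect}
  \vphi(y)+\ip{A_\lambda y}{u-y}_\Hd\leq\vphi(u)
  +C_\psi(1+\norm y_{L^2})\norm{y-J_\lambda y}_{L^2}
  \qquad\text{for all }u\in\Hd .
\end{equation}
\end{prop}

\begin{proof}
Write $p=J_\lambda y$ and $p_\eps=R_\eps p\in\Hs$, so that
$p-p_\eps=-\eps\Delta p_\eps$. Since $\vphi(p_\eps)\leq\vphi(p)<\infty$, the
choice $u=p_\eps$ in \eqref{subgrad} gives
\begin{equation}\label{angle-eps}
  0\leq\ip{y-p}{p-p_\eps}_\Hd=\eps\ip{y-p}{p_\eps}.
\end{equation}
Consequently,
\[
  \norm{p_\eps}_{L^2}^2\leq\norm{p_\eps}_{L^2}^2
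  +\eps\norm{\nabla p_\eps}_{L^2}^2=\ip{p}{p_\eps}\leq\ip{y}{p_\eps}
  \leq\norm y_{L^2}\norm{p_\eps}_{L^2}.
\]
Letting $\eps\to0$, we find that $p\in L^2$ and
$\norm p_{L^2}\leq\norm y_{L^2}$. Therefore $p_\eps\to p$ in $L^2$, and
\eqref{angle-eps} yields $\ip{y-p}{p}_{L^2}\geq0$. This is equivalent to the
second inequality in \eqref{angle}.

For \eqref{defect}, note that
$\ip{A_\lambda y}{p-y}_\Hd=-\lambda\norm{A_\lambda y}_\Hd^2\leq0$. Adding this
to \eqref{subgrad} gives $\ip{A_\lambda y}{u-y}_\Hd\leq\vphi(u)-\vphi(p)$. As
$y,p\in L^2$, Proposition~\ref{prop:dual} and Lemma~\ref{lem:scalar}(ii) show
that
\[
  \vphi(y)-\vphi(p)\leq C\int_\cO(1+\abs y)\abs{y-p}\,\d x
  \leq C_\psi(1+\norm y_{L^2})\norm{y-p}_{L^2}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

For $\lambda>0$ and $\xi\in L^2(\Om,\cF_0;L^2)$, we approximate \eqref{spde}
by
\begin{equation}\label{approx}
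  Y_t=\xi-\int_0^tA_\lambda Y_r\,\d r+\int_0^tB(r,Y_r)\,\d W_r .
\end{equation}

\begin{lem}\label{lem:approx}
Equation \eqref{approx} has a solution $Y$ with continuous paths in $L^2$, and
$(Y,-A_\lambda Y)$ is a test pair. With $C$ independent of $\lambda$ and
$\xi$,
\begin{equation}\label{L2}
  \sup_{t\in[0,T]}\E\norm{Y_t}_{L^2}^2
  +\frac1\lambda\,\E\int_0^T\norm{Y_r-J_\lambda Y_r}_{L^2}^2\d r
  \leq C\big(1+\E\norm\xi_{L^2}^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $Y^0\equiv\xi$, and let $Y^{k+1}$ be the right-hand side of \eqref{approx}
evaluated at $Y^k$. Both coefficients are Lipschitz continuous and of linear
growth in $\Hd$. By the usual Picard argument, $Y^k$ therefore converges in
$L^2(\Om;\cC([0,T];\Hd))$ to an adapted solution $Y$.

By \eqref{angle} and \ref{A2}, both coefficients also have linear growth in
$L^2$. By induction, all $Y^k$ are thus continuous $L^2$-valued processes, and
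$f_k(t)=1+\E\norm{Y^k_t}_{L^2}^2$ satisfies
\[
  f_{k+1}(t)\leq3f_0(0)+c_\lambda\int_0^tf_k(r)\,\d r
\]
with $c_\lambda$ independent of $k$. Hence $f_k(t)\leq3f_0(0)e^{c_\lambda t}$
for all $k$. Fatou's lemma and the lower-semicontinuity of the $L^2$ norm on
$\Hd$ give $\sup_t\E\norm{Y_t}_{L^2}^2<\infty$. It follows that both integrals
in \eqref{approx} exist in $L^2$. So $Y$ has continuous paths in $L^2$, and
$(Y,-A_\lambda Y)$ is a test pair.

We may now apply \eqref{ito} with $E=L^2$. Together with \eqref{angle} and
\ref{A2}, it gives
\[
  \E\norm{Y_t}_{L^2}^2
  +\frac2\lambda\,\E\int_0^t\norm{Y_r-J_\lambda Y_r}_{L^2}^2\d r
  \leq\E\norm\xi_{L^2}^2+C_B\int_0^t\big(1+\E\norm{Y_r}_{L^2}^2\big)\d r ,
\]
and \eqref{L2} follows from Gronwall's inequality.
\end{proof}

\begin{cor}\label{cor:sequence}
For every $x_0\in L^2(\Om,\cF_0;\Hd)$ there are test pairs $(Z^n,G^n)$ and
nonnegative processes $\delta^n$ such that $Z^n_0\to x_0$ in $L^2(\Om;\Hd)$,
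$\E\int_0^T\delta_r^n\,\d r\to0$, and almost surely
\begin{equation}\label{approx-subgrad}
  \vphi(Z^n_r)+\ip{G^n_r}{Z^n_r-u}_\Hd\leq\vphi(u)+\delta^n_r
  \qquad\text{for all }u\in\Hd,\ r\in[0,T].
\end{equation}
\end{cor}

\begin{proof}
The random variables $\xi_n=R_{1/n}x_0$ belong to $L^2(\Om,\cF_0;L^2)$ and
converge to $x_0$ in $L^2(\Om;\Hd)$. Let $Z^n$ solve \eqref{approx} with
$\xi=\xi_n$ and $\lambda=\lambda_n$, and let $G^n=-A_{\lambda_n}Z^n$. By
\eqref{defect}, inequality \eqref{approx-subgrad} holds with
$\delta^n=C_\psi(1+\norm{Z^n}_{L^2})\norm{Z^n-J_{\lambda_n}Z^n}_{L^2}$. The
Cauchy--Schwarz inequality and \eqref{L2} give
\[
  \E\int_0^T\delta_r^n\,\d r
  \leq C\sqrt{\lambda_n}\,\big(1+\E\norm{\xi_n}_{L^2}^2\big).
\]
Choose $\lambda_n>0$ so small that the right-hand side is at most $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(Z^n,G^n)$ and $\delta^n$ from Corollary~\ref{cor:sequence}, and let
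$(Z,G)$ be any test pair. Note that $\vphi(Z)\leq C(1+\norm Z_{L^2}^2)$ is
integrable on $[0,T]\times\Om$, by Proposition~\ref{prop:dual} and
Lemma~\ref{lem:scalar}(ii). We apply \eqref{ito} to $Z^n-Z$ in $\Hd$, and use
\ref{A2} and \eqref{approx-subgrad} with $u=Z_r$. This yields
\begin{equation}\label{master}
\begin{split}
  \norm{Z^n_t-Z_t}_\Hd^2+2\int_0^t\vphi(Z^n_r)\,\d r
  \leq{}&\norm{Z_0^n-Z_0}_\Hd^2
  +2\int_0^t\Big(\vphi(Z_r)-\ip{G_r}{Z^n_r-Z_r}_\Hd\Big)\d r\\
  &+C_B\int_0^t\norm{Z_r^n-Z_r}_\Hd^2\d r+2\int_0^t\delta^n_r\,\d r+M_t .
\end{split}
\end{equation}

\textit{Convergence:} Choose $(Z,G)=(Z^k,G^k)$ and write $D=Z^n-Z^k$. By
\eqref{approx-subgrad} for the index $k$ with $u=Z^n_r$, the first integrand
on the right of \eqref{master} is at most $\vphi(Z^n_r)+\delta^k_r$. The
energy terms cancel, and we are left with
\[
  \norm{D_t}_\Hd^2\leq\norm{D_0}_\Hd^2+C_B\int_0^t\norm{D_r}_\Hd^2\d r
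  +2\int_0^t(\delta_r^n+\delta_r^k)\,\d r+M_t .
\]
By \eqref{bdg}, \ref{A2} and Gronwall's inequality,
\[
  \E\sup_{t\in[0,T]}\norm{Z^n_t-Z^k_t}_\Hd^2
  \leq C\,\E\norm{Z^n_0-Z^k_0}_\Hd^2
  +C\,\E\int_0^T(\delta_r^n+\delta_r^k)\,\d r .
\]
Hence $Z^n$ converges in $L^2(\Om;\cC([0,T];\Hd))$ to an adapted process $X$.
Passing to a subsequence, we may assume that the convergence also holds almost
surely in $\cC([0,T];\Hd)$.

\textit{Existence:} Take expectations in \eqref{master} and let $n\to\infty$.
By the lower-semicontinuity of $\vphi$ and Fatou's lemma,
\[
  \E\int_0^t\vphi(X_r)\,\d r
  \leq\liminf_{n\to\infty}\E\int_0^t\vphi(Z_r^n)\,\d r ,
\]
and all other terms converge. This proves \eqref{svi} with $C_X=C_B$. The
right-hand side of \eqref{svi} is finite for $(Z,G)=(Z^1,G^1)$ and $t=T$, so
$\vphi(X)\in L^1([0,T]\times\Om)$. Thus $X$ is an SVI solution with initial
value $x_0$.

\textit{Uniqueness:} Let $Y$ be any SVI solution, with initial value $y_0$ and
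constant $C_Y$. Insert $(Z^n,G^n)$ into its variational inequality and apply
\eqref{approx-subgrad} with $u=Y_r$. The finite term
$2\,\E\int_0^t\vphi(Y_r)\,\d r$ then appears on both sides, so
\[
  \E\norm{Y_t-Z^n_t}_\Hd^2\leq\E\norm{y_0-Z^n_0}_\Hd^2
  +2\,\E\int_0^t\delta^n_r\,\d r+C_Y\,\E\int_0^t\norm{Y_r-Z_r^n}_\Hd^2\d r .
\]
Letting $n\to\infty$ and using Gronwall's inequality, we obtain
\begin{equation}\label{final}
  \E\norm{Y_t-X_t}_\Hd^2\leq e^{C_Yt}\,\E\norm{y_0-x_0}_\Hd^2,
  \qquad t\in[0,T].
\end{equation}
If $y_0=x_0$, the continuous processes $X$ and $Y$ are therefore
indistinguishable. In particular, every SVI solution is the one constructed
above from its own initial value. We may thus take $C_Y=C_B$ in \eqref{final},
which proves \eqref{stability}.
\end{proof}

\appendix
\section{Elementary facts on the potential}\label{app}

\begin{lem}\label{lem:scalar}
Under Assumptions~\ref{ass}, the following statements hold.
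\begin{enumerate}[label=(\roman*)]
\item $\psi^*\geq0$, $\psi^*(0)=0$, and
  $\psi^*(\theta s)\leq\abs\theta\,\psi^*(s)$ for $s\in\R$ and
  $\abs\theta\leq1$, with the convention $0\cdot\infty=0$.
\item The element $\phi^0(r)$ of least modulus in $\phi(r)$ is a locally
  bounded Borel function of $r$. For $r,r'\in\R$,
  \[
    r\phi^0(r)-\psi^*(\phi^0(r))=\psi(r)\qquad\text{and}\qquad
    \psi(r)-\psi(r')\leq C(1+\abs r)\abs{r-r'} .
  \]
\item $\psi^*(a)<\infty$ for some $a>0$. In the superlinear case, this holds
  for every $a>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\psi\geq0=\psi(0)$, we have $\psi^*\geq0=\psi^*(0)$. The inequality
follows because $\psi^*$ is even and convex.

(ii) The set $\phi(r)$ is a nonempty compact interval. The function $\phi^0$
is nondecreasing, and $\abs{\phi^0(r)}\leq C(1+\abs r)$ by \ref{A4}. Both
formulae follow from the subgradient inequality
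$\psi(r)-\psi(r')\leq\phi^0(r)(r-r')$.

(iii) In both cases there is $y>0$ with $\psi(y)>0$. Then
$a=\phi^0(y)\geq\psi(y)/y>0$, and $\psi^*(a)=ay-\psi(y)$ by (ii). In the
superlinear case, for any $a$ the continuous function $r\mapsto ar-\psi(r)$
tends to $-\infty$ as $\abs r\to\infty$, so it is bounded above.
\end{proof}

\end{document}
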